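\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\thh}{\widehat{\theta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fnorm}[1]{\|#1\|_{\mathrm{F}}}
\DeclareMathOperator{\tr}{tr}
\title{Adaptive regret in linear bandits\\ by following the perturbed leader}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an adversarial linear bandit with $N$ actions in $\R^d$, the worst-case regret over $T$ rounds is of order $\sqrt{dT\log N}$. Bounds that replace $T$ by the loss of the best action, or by the variation of the losses, have so far paid a factor $d$ in place of $\sqrt{d\log N}$, and it has been open whether follow-the-perturbed-leader can achieve such bounds at all on general action sets. In this work, we show that a Gaussian perturbation whose covariance solves a log-determinant program settles both issues. A single algorithm, which accesses the actions only through linear optimization, has first-order and second-order regret bounds with the factor $\sqrt{d\min\{d,\log N\}}$, up to logarithms in $T$, and has polylogarithmic regret when the losses are stochastic. This factor cannot be improved in general.
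\end{abstract}

\section{Introduction}\label{sec:intro}
Consider a learner who repeatedly chooses an action from a set $\cA\subset\R^d$, and who observes only the value of an unknown linear loss at the chosen action. For example, $\cA$ might be the set of routes through a network, where the learner sees the total delay on her route but not the delay on any one link. The number of routes is typically exponential, and so we would like to access $\cA$ only by optimizing linear functions over it, which here means computing shortest paths.

In many applications the losses are far from the worst case. Some route may be almost always fast, or the delays may change little from day to day, or they may be random with a fixed mean. We would like one algorithm that benefits from each of these situations, without being told which one holds.

\subsection{Setting and notation}
Let $\cA\subset\R^d$ be compact, with cardinality $N\in\{2,3,\dots,\infty\}$, and write
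\[k=\min\{d,\log N\}.\]
Any known upper bound on $N$ can be used in its place. In round $t=1,\dots,T$, an adversary uses the past to choose an affine loss
\[\ell_t(a)=c_t+\ip{\theta_t}{a}.\]
The learner chooses $a_t\in\cA$ and observes a value $y_t$ with conditional mean $\ell_t(a_t)$. The usual adversarial model is the noiseless case $y_t=\ell_t(a_t)$. Performance is measured by the pseudo-regret, and we also record the loss of the best action:
\[\Reg=\E\sum_{t=1}^T\ell_t(a_t)-L_*,\qquad L_*=\min_{a\in\cA}\E\sum_{t=1}^T\ell_t(a).\]

The support function of $\cA$ is $\varphi(u)=\max_{a\in\cA}\ip{u}{a}$. An \emph{oracle call} at $u$ returns a maximizer $a(u)$, called the \emph{leader}. For almost every $u$ the leader is unique and equals $\nabla\varphi(u)$. A \emph{follow-the-perturbed-leader} (FTPL) algorithm plays the leader at a random perturbation of its estimate of the negative cumulative loss.

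We write $|\cdot|$, $\norm{\cdot}$ and $\fnorm{\cdot}$ for the Euclidean, operator and Frobenius norms. Throughout, $g\sim\mathcal{N}(0,\Id_d)$, and $C$ is a universal constant that may change between lines. The notation $\widetilde O$ hides powers of $\log T$. Running times count oracle calls, Gaussian draws and operations on real numbers.

\subsection{Summary of questions and results}
We study two questions. The first is posed by \citet[Section 9]{wei}: on general action sets, can FTPL achieve first-order regret (scaling with $\sqrt{L_*}$), second-order regret (scaling with the variation $Q$ of the losses), or a best-of-both-worlds guarantee? The second concerns all algorithms, efficient or not: does the worst-case factor $\sqrt{d\log N}$ survive when $T$ is replaced by $L_*$ or by $Q$?

Both answers are positive. First, we find that {\bf a suitably shaped Gaussian perturbation acts as a barrier regularizer}. It keeps every direction explored, so that no separate exploration step is needed. Second, we find that {\bf the resulting loss estimates can be made uniformly small}. In the norm defined by the perturbation, the squared size of the estimate is $\widetilde O(k)$ whichever action is played, and not merely on average. Together these facts give one polynomial-time algorithm with
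\[\Reg=\widetilde O\left(\sqrt{dk\min\{L_*,Q\}}+dk\right),\]
and with $\Reg=\widetilde O\big(dk(1+\sigma^2/\Delta)\big)$ for stochastic losses with noise variance $\sigma^2$ and gap $\Delta$.

\subsection{Prior work}
For \emph{worst-case regret}, \citet{ahr} give an efficient algorithm based on self-concordant barriers, and \citet{bck} obtain $O(\sqrt{dT\log N})$ by exponential weights over the actions. The dependence on $\log N$ is necessary, up to logarithmic factors, by the combinatorial lower bound of \citet{chk}.

For \emph{data-dependent regret}, \citet{hk} and \citet{rs} obtain bounds of order $d\sqrt{\vartheta Q}$, up to logarithms, from a barrier with parameter $\vartheta$. For general sets $\vartheta$ is of order $d$. The closest result to ours is that of \citet{ihsy}, who use truncated continuous exponential weights to achieve $\widetilde O(d\sqrt{L_*})$ and $\widetilde O(d\sqrt{Q})$ in polynomial time with the same oracle. These bounds are tight when $N$ is exponential in $d$. To our knowledge, no earlier bound of either type improves on them for general sets with $\log N\ll d$.

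For \emph{best-of-both-worlds regret}, see \citet{llwzz}, \citet{kzl}, \citet{dwz}, and \citet{it}. The reduction of \citet{dwz}, applied to exponential weights, gives stochastic regret of order $d\log N\log T/\Delta$. That algorithm maintains a weight for every action and does not have data-dependent bounds. \citet{it} combine data-dependent and variance-adaptive stochastic bounds, with leading factor $d^2\vartheta$ where ours is $\widetilde O(dk)$. Their stochastic bound has a single power of $\log T$, while ours has two.

Finally, \emph{FTPL} \citep{kv} can be analyzed as a smoothing of the support function \citep{alst}. It has first-order bounds under semi-bandit feedback \citep{neu}, and best-of-both-worlds bounds for multi-armed bandits \citep{hit}. For linear bandits, \citet{lvar} construct self-concordant perturbations for the ball and the cube. \citet{wei} obtains $\mathrm{poly}(d)\sqrt{T}$ regret on general sets, and points to the explicit exploration in that algorithm as the obstacle to adaptive bounds.

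Our analysis borrows several standard tools: one-point gradient estimates \citep{fkm}, optimistic prediction \citep{rs} with predictors learned by regression \citep{ihsy}, the Gaussian form of the level-one inequality \citep{tal}, and the self-bounding argument for stochastic losses \citep{zs}.

\section{Main results}

\subsection{Intuition: perturbation acts as a barrier}\label{sec:intuition}
Suppose that we play the leader $a=a(u+Bg)$, where $u$ is a multiple of the estimated negative cumulative loss. To choose the matrix $B$, we define
\begin{equation}\label{eqn:potential}
F(u,B)=\E\,\varphi(u+Bg)-\log\det B,\qquad \Psi(u)=\min_{B\succ0}F(u,B),
\end{equation}
where $B\succ0$ means symmetric and positive definite. The function $F$ is jointly convex on this domain, and so $\Psi$ is convex. Its first term penalizes a large perturbation, while its second term prevents the perturbation from collapsing in any direction. Write
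\[x(u,B)=\E[a],\qquad M(u,B)=\E[ag^\top],\qquad J(u,B)=B\,M(u,B).\]
At the minimizing $B$ we will see that $J=\Id_d$, and we call such a perturbation \emph{balanced}.

Balance has two consequences. First, since $\E[g]=0$ and $\E[ga^\top]=B^{-1}$, the vector $y_t\cdot Bg$ is an unbiased estimate of $\theta_t$. Second, $J$ is the average Hessian of $g\mapsto\varphi(u+Bg)$, which suggests that moving from $u$ to $u+Bz$ has a second-order cost of about $|z|^2$. With learning rate $\eta$, a round therefore costs about $\eta\,y_t^2|g|^2\approx\eta\,y_t^2d$.

To reduce the factor $d$, observe that the loss depends on $g$ only through the leader. We can thus replace $g$ by $\E[g\mid a]$ without creating bias. The level-one inequality states that
\[\big|\E[g\mid a]\big|^2\le2\log\big(1/q(a)\big),\]
where $q(a)$ is the probability that $a$ is the leader. Apart from actions that essentially never occur, this is $O(\log(NT))$. Since the bound holds for each action separately, we can keep the factor $y_t^2$, and this is what a first-order bound requires.

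The conditional mean is not easy to compute. However, we need only to know that it exists. The algorithm will draw a batch of leaders and solve a convex problem for weights with the same three properties: zero mean, the right correlation with the leaders, and small norm.

\subsection{Results for general action sets}

\subsubsection{Theoretical results}
We start with the conditions on the problem. Let $\cH$ be the set of affine functions that map $\cA$ into $[0,1]$. We identify $h(a)=c+\ip{m}{a}$ with $(c,m)\in\R^{d+1}$.

\begin{assumption}\label{asm:loss}
For every $t$, we have $\ell_t\in\cH$ and $y_t\in[0,1]$. The conditional mean of $y_t$, given everything up to and including the choice of $a_t$, is $\ell_t(a_t)$.
\end{assumption}

\begin{assumption}\label{asm:A}
The convex hull of $\cA$ contains the unit ball, and $|a|\le\kappa:=8d^{3/2}$ for all $a\in\cA$. Moreover, $T\ge\max\{d,2\}$.
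\end{assumption}
\noindent The second assumption loses no generality. If $T<d$, then $\Reg\le d$ trivially. We may restrict to the affine hull of $\cA$ and change coordinates affinely. Using polynomially many oracle calls, the $2$-approximate barycentric spanner of \citet{ak} gives coordinates in which $\{0,e_1,\dots,e_d\}\subset\cA\subset[-2,2]^d$. The simplex on these $d+1$ points contains a ball of radius $1/(2d)$, and we recenter there and rescale by $2d$.

Under Assumption~\ref{asm:A}, we have $|u|\le\varphi(u)\le\kappa|u|$. Also, every $(c,m)\in\cH$ satisfies $c\in[0,1]$, $|m|\le\frac12$, and $|\ip{m}{a}|\le1$ on the convex hull of $\cA$.

The algorithm uses the parameters
\begin{gather*}
D=d\log(e\kappa dT),\qquad \Lambda=13DT^2,\qquad b=2\big(d+\kappa(\Lambda+1)\big),\qquad \xi=\big(\kappa\sqrt d\,bT^2\big)^{-1},\\
n=\lceil512\,d\kappa^2b^2T^2\rceil,\qquad \rho=8\left(\sqrt{2k}+\sqrt{2\log(4nT^2)}\right),
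\end{gather*}
and the set $\cB=\{B:\kappa^{-1}\Id_d\preceq B\preceq b\,\Id_d\}$. Only $D=O(d\log T)$ and $\rho^2=O(k+\log T)$ enter the regret, through
\[K=D\rho^2=O\big(d(k+\log T)\log T\big).\]
Starting from $U_0=0\in\R^d$ and $V_0=0$, round $t$ has four steps.
\begin{enumerate}
\item \emph{Predict.} Let $h_t\in\cH$ minimize
\[|h|^2+\sum_{s<t}\rho^{-2}|w_s|^2\big(y_s-h(a_s)\big)^2,\]
and let $m_t$ be its slope. (Any element of $\cH$ that is within $1/T$ of the minimizer, uniformly on $\cA$, will do.) Set
\[\eta_t=\sqrt{\frac{D}{4D\rho^2+V_{t-1}}},\qquad u_t=\eta_t(U_{t-1}-m_t).\]
\item \emph{Balance.} Compute an approximate minimizer $B_t\in\cB$ of $F(u_t,\cdot)$, by stochastic gradient descent.
\item \emph{Weight.} Draw independent standard Gaussian vectors $g^1,\dots,g^n$, and let $a^i=a(u_t+B_tg^i)$. Search for vectors $w^1,\dots,w^n\in\R^d$, with $w^i=w^j$ whenever $a^i=a^j$, such that
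\begin{equation}\label{eqn:weights}
\sum_{i=1}^nw^i=0,\qquad\frac1n\sum_{i=1}^nw^i(a^i)^\top=B_t^{-1},\qquad\max_i|w^i|\le\rho.
\end{equation}
If the search fails, set every $w^i=0$.
\item \emph{Play.} Draw $I_t$ uniformly from $\{1,\dots,n\}$, play $a_t=a^{I_t}$, and let $w_t=w^{I_t}$. With $r_t=y_t-h_t(a_t)$, update
\[\thh_t=m_t+r_tB_tw_t,\qquad U_t=U_{t-1}-\thh_t,\qquad V_t=V_{t-1}+r_t^2|w_t|^2.\]
\end{enumerate}
Note that $a_t=a(u_t+B_tg^{I_t})$, and $g^{I_t}$ is standard Gaussian given the past and $B_t$. Every action played is thus a perturbed leader.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{asm:loss} and~\ref{asm:A} hold. The algorithm above can be implemented in time polynomial in $T$ so that all of the following hold.
\begin{enumerate}
\item[(a)] (First order.) $\Reg\le C\big(\sqrt{KL_*}+K\big)$.
\item[(b)] (Second order.) $\Reg\le C\big(\sqrt{KQ}+K\big)$, where $Q=\E\min_{h\in\cH}\sum_t\big(y_t-h(a_t)\big)^2$.
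\item[(c)] (Stochastic losses, with corruption.) Suppose that some fixed $\ell\in\cH$, $a_*\in\cA$ and $\Delta>0$ satisfy $\ell(a)\ge\ell(a_*)+\Delta$ for all $a\ne a_*$, and that the conditional variance of each $y_t$ is at most $\sigma^2$. Let
\[Z=\E\sum_t\max_{a\in\cA}|\ell_t(a)-\ell(a)|,\qquad\Gamma=K\left(1+\frac{\sigma^2}{\Delta}\right).\]
Then $\Reg\le C\big(\Gamma+\sqrt{\Gamma Z}\big)$.
\end{enumerate}
The algorithm does not depend on $L_*$, $Q$, $\Delta$, $\sigma$, or $Z$.
\end{theorem}

Without observation noise, $Q$ is at most the quadratic variation $\E\min_{h\in\cH}\sum_t\max_a(\ell_t(a)-h(a))^2$ of the loss sequence. In part (c), the uncorrupted stochastic setting is the case $Z=0$.

The two factors of $K$ have separate origins. The factor $D$ is the range of the barrier, and $\rho^2$ bounds the squared size of a loss estimate. When $N$ is infinite or exponential in $d$, parts (a) and (b) match the rates of \citet{ihsy}, and hold together with part (c). When $\log N\ll d$, they improve the leading term by a factor $\sqrt{d/\log N}$, up to logarithms.

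\subsubsection{Proof of Theorem~\ref{thm:main}}
We rely on four lemmas. Lemma~\ref{lem:range} is proved in Section~\ref{sec:perspective}, and the others in the appendix. Let $x_t=x(u_t,B_t)$, and let $\widehat x_t=\frac1n\sum_ia^i$ be the mean of the batch in round $t$. Call round $t$ \emph{good} if $\eta_t|U_{t-1}|\le\Lambda$ and
\begin{equation}\label{eqn:good}
\fnorm{J(u_t,B_t)-\Id_d}\le\xi,\qquad|\widehat x_t-x_t|\le1/T,\qquad\text{the weights satisfy~\eqref{eqn:weights}}.
\end{equation}

\begin{lemma}\label{lem:good}
Each round can be implemented in time polynomial in $T$ so that, whenever $\eta_t|U_{t-1}|\le\Lambda$, the event~\eqref{eqn:good} has probability at least $1-T^{-2}$ given the past.
\end{lemma}

\begin{lemma}\label{lem:stable}
Let $u\in\R^d$ and $B\in\cB$ satisfy $\fnorm{J(u,B)-\Id_d}\le\xi$. Then for all $|u'|\le\Lambda$ and $|z|\le\frac12$,
\[\Psi(u+Bz)\le\Psi(u')+\ip{x(u,B)}{u+Bz-u'}+3|z|^2+T^{-2}.\]
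\end{lemma}

\begin{lemma}\label{lem:range}
For all $u\in\R^d$, it holds that $\Psi(u)-\Psi(0)\ge(1-1/T)\,\varphi(u)-D$.
\end{lemma}

\begin{lemma}\label{lem:hint}
Deterministically, $V_T\le\min_{h\in\cH}\sum_t|w_t|^2\big(y_t-h(a_t)\big)^2+CK$.
\end{lemma}

We now prove the theorem. Let $\cF_t$ be generated by the past, by $\ell_t$, and by Steps 1--3 of round $t$. Let $S\in\{0,\dots,T\}$ be the number of consecutive good rounds at the start, so that $\{S\ge t\}\in\cF_t$. On this event, Assumption~\ref{asm:loss} and~\eqref{eqn:weights} give
\begin{equation}\label{eqn:unbiased}
\E[\thh_t\mid\cF_t]=m_t+B_t\cdot\frac1n\sum_iw^i\big(\ell_t(a^i)-h_t(a^i)\big)=m_t+B_tB_t^{-1}(\theta_t-m_t)=\theta_t.
\end{equation}
The intercepts cancel because the weights sum to zero. Since $B_t\in\cB$ and $|w_t|\le\rho$ in every round, all the random variables below are bounded.

\paragraph{A pathwise bound.}
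Fix $t\le S$, and let $z_t=-\eta_tr_tw_t$. Since $|r_t|\le1$ and $\eta_t\le1/(2\rho)$, we have $|z_t|\le\frac12$. Also $u_t+B_tz_t=\eta_tU_t$. Lemma~\ref{lem:stable} with $u'=\eta_tU_{t-1}$ therefore yields
\[\Psi(\eta_tU_t)\le\Psi(\eta_tU_{t-1})-\eta_t\ip{x_t}{\thh_t}+3\eta_t^2(V_t-V_{t-1})+T^{-2}.\]
Define $W_t=\big(\Psi(\eta_{t+1}U_t)-\Psi(0)\big)/\eta_{t+1}$, so that $W_0=0$. By convexity, $(\Psi(\eta U)-\Psi(0))/\eta$ is nondecreasing in $\eta$. As $\eta_{t+1}\le\eta_t$, it follows that
\[W_t\le W_{t-1}-\ip{x_t}{\thh_t}+3\eta_t(V_t-V_{t-1})+T^{-2}/\eta_t.\]

We sum this over $t\le S$. Since $V_t-V_{t-1}\le\rho^2$, we have $\eta_t\le\sqrt{D/V_t}$, and hence $\sum_t\eta_t(V_t-V_{t-1})\le2\sqrt{DV_T}$. Since $1/\eta_t\le\rho\sqrt{4+T}\le2\rho T$, the last terms contribute at most $2\rho$. In the other direction, Lemma~\ref{lem:range} gives
\[W_S\ge(1-1/T)\varphi(U_S)-D/\eta_{S+1},\qquad\text{where }D/\eta_{S+1}\le2D\rho+\sqrt{DV_T}.\]
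Combining these bounds,
\[(1-1/T)\,\varphi(U_S)+\sum_{t\le S}\ip{x_t}{\thh_t}\le7\sqrt{DV_T}+4D\rho.\]
By~\eqref{eqn:unbiased} and Jensen's inequality, we obtain
\begin{equation}\label{eqn:master}
(1-1/T)\,\E\,\varphi(U_S)+\E\sum_{t\le S}\ip{x_t}{\theta_t}\le7\sqrt{D\,\E V_T}+4D\rho.
\end{equation}

\paragraph{All rounds are likely to be good.}
In~\eqref{eqn:master}, use $\varphi(U_S)\ge|U_S|$, $|\ip{x_t}{\theta_t}|\le1$ and $V_T\le T\rho^2$. This gives $\E|U_S|\le26\rho DT$, and so $\E[\eta_{S+1}|U_S|]\le13DT=\Lambda/T$.

If $S<T$, then either $\eta_{S+1}|U_S|>\Lambda$, or else~\eqref{eqn:good} fails in some round with $\eta_t|U_{t-1}|\le\Lambda$. By Markov's inequality and Lemma~\ref{lem:good}, we conclude that $\PP\{S<T\}\le2/T$.

\paragraph{The regret.}
Fix any $a\in\cA$. By~\eqref{eqn:unbiased}, $\E\,\varphi(U_S)\ge\E\ip{U_S}{a}=-\E\sum_{t\le S}\ip{\theta_t}{a}$. Substituting this into~\eqref{eqn:master} and using $|\ip{\theta_t}{a}|\le1$,
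\[\E\sum_{t\le S}\ip{\theta_t}{x_t-a}\le7\sqrt{D\,\E V_T}+4D\rho+1.\]
Since $\E[a_t\mid\cF_t]=\widehat x_t$, replacing $x_t$ by $a_t$ adds at most $1$ to the left-hand side. The rounds after $S$ add at most $T\,\PP\{S<T\}\le2$. Together with Lemma~\ref{lem:hint}, this proves that
\begin{equation}\label{eqn:general}
\Reg\le C\sqrt{D\,\E\min_{h\in\cH}\sum_t|w_t|^2\big(y_t-h(a_t)\big)^2}+CD\rho.
\end{equation}

Part (b) follows from $|w_t|\le\rho$. For part (a), take $h=0$. Since $y_t^2\le y_t$, we have $Q\le L_*+\Reg$. Then $\Reg\le C\sqrt{K(L_*+\Reg)}+CK$, and solving for $\Reg$ gives the claim.

For part (c), let $q_t=\PP\{a_t=a_*\mid\cF_t\}$. If $q_t>0$, let $w_*$ be the common weight of the copies of $a_*$ in the batch. The weights sum to zero, so $q_t|w_*|\le(1-q_t)\rho$, and hence $q_t|w_*|^2\le(1-q_t)\rho^2$. In all cases, then,
\[\E\big[|w_t|^2\mid\cF_t\big]\le2\rho^2(1-q_t).\]
Let $P=\E\sum_t(1-q_t)$, and note that $\Reg\ge\Delta P-2Z$. Given $\cF_t$ and $I_t$, the expectation of $(y_t-\ell(a_t))^2$ is at most $\sigma^2+\max_a|\ell_t(a)-\ell(a)|$. Taking $h=\ell$ in~\eqref{eqn:general}, we get
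\[\Reg\le C\sqrt{K(\sigma^2P+Z)}+CK\le C\sqrt{K\left(\frac{\sigma^2(\Reg+2Z)}{\Delta}+Z\right)}+CK.\]
Solving for $\Reg$ completes the proof of the theorem.

\subsubsection{Another perspective on the potential}\label{sec:perspective}
At $u=0$, the program~\eqref{eqn:potential} minimizes the Gaussian width of $B\cA$ subject to a constraint on $\det B$. The identity $J=\Id_d$ is then the classical isotropy condition for the minimal mean width position \citep{gm}. The same equation, matching an average Hessian to an inverse covariance, appears in Gaussian variational inference \citep{oa}. Our algorithm restores this position around the current cumulative loss in each round.

In the dual picture, the mean action $\nabla\Psi(u)$ is the regularized leader for the convex conjugate of $\Psi-\Psi(0)$. Lemma~\ref{lem:range} says that this regularizer is at most $D=O(d\log T)$ on the convex hull of $\cA$ shrunk by the factor $1-1/T$. This is the growth of a self-concordant barrier with parameter $d$.

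\begin{proof}[Proof of Lemma~\ref{lem:range}]
Let $B\succ0$, and let $e$ be a unit eigenvector for its largest eigenvalue. Then
\begin{equation}\label{eqn:width}
\E\,\varphi(u+Bg)\ge\E\big|\ip{e}{u}+\norm{B}\ip{e}{g}\big|\ge\sqrt{2/\pi}\,\norm{B}.
\end{equation}
By Jensen's inequality, we also have $\E\,\varphi(u+Bg)\ge\varphi(u)$. Averaging these two bounds,
\[F(u,B)\ge(1-1/T)\varphi(u)+T^{-1}\sqrt{2/\pi}\,\norm{B}-d\log\norm{B}\ge(1-1/T)\varphi(u)-d\log(dT),\]
where the last step uses $\min_{s>0}\{cs-d\log s\}=-d\log(d/(ec))$. Finally,
\[\Psi(0)\le F(0,\Id_d/\kappa)\le\E|g|+d\log\kappa\le d\log(e\kappa).\qedhere\]
\end{proof}

\section{Examples}\label{sec:examples}
We now specialize to combinatorial bandits, which include the routing problem of Section~\ref{sec:intro}. Let $\cA\subset\{0,1\}^d$, where each action has at most $m$ nonzero entries. Each coordinate has a loss in $[0,1]$, and the learner observes only the sum over her chosen coordinates. Then $\log N\le m\log(d+1)$. Dividing the losses by $m$ and applying Theorem~\ref{thm:main}(a), we obtain, in the original units,
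\begin{equation}\label{eqn:comb}
\Reg=\widetilde O\big(m\sqrt{dL_*}+m^2d\big).
\end{equation}
The bound of \citet{ihsy} has leading term $\widetilde O(d\sqrt{mL_*})$ here. For short routes in a large network, the dependence on the number of links thus improves from $d$ to $\sqrt d$.

The leading term in~\eqref{eqn:comb} is optimal up to logarithmic factors. \citet{chk} construct such action sets on which every algorithm has regret of order at least $m^{3/2}\sqrt{dT'}$, up to logarithmic factors, over any sufficiently long horizon $T'$. Follow their losses by $T-T'$ rounds of zero loss. Then $L_*\le L:=mT'$, while the regret is of order at least $m\sqrt{dL}$, again up to logarithms. After dividing the losses by $m$ we have $Q\le T'$, so the same example shows that the factor $\sqrt{dk}$ in part (b) is necessary as well.

\section{Discussion}
We have shown that FTPL achieves first-order, second-order and best-of-both-worlds regret on every action set, and that adapting to the data is compatible with the factor $\sqrt{d\log N}$. Both conclusions come from letting a convex program shape the perturbation. Its optimality condition supplies an unbiased estimator and a local norm, and conditioning on the leader makes the estimator small in that norm.

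Several limitations remain. First, our running time is a polynomial of high degree, and so we do not address the separate question of \citet{wei} on running time linear in $T$. Second, for a fixed action set the stochastic bound grows as $\log^2T$. The extra logarithm comes from rare leaders, whose weights may have norm of order $\sqrt{\log T}$, and we do not know whether another perturbation removes it while keeping the dependence on $\log N$. Finally, our guarantees concern pseudo-regret. It would be interesting to obtain the same data-dependent rates with high probability.

\begin{thebibliography}{99}\small
\bibitem[Abernethy et~al.(2008)]{ahr} J. Abernethy, E. Hazan, and A. Rakhlin. Competing in the dark: an efficient algorithm for bandit linear optimization. \emph{COLT}, 2008.
\bibitem[Abernethy et~al.(2014)]{alst} J. Abernethy, C. Lee, A. Sinha, and A. Tewari. Online linear optimization via smoothing. \emph{COLT}, 2014.
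\bibitem[Awerbuch and Kleinberg(2008)]{ak} B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. System Sci.}, 74, 2008.
\bibitem[Bubeck et~al.(2012)]{bck} S. Bubeck, N. Cesa-Bianchi, and S. Kakade. Towards minimax policies for online linear optimization with bandit feedback. \emph{COLT}, 2012.
\bibitem[Cohen et~al.(2017)]{chk} A. Cohen, T. Hazan, and T. Koren. Tight bounds for bandit combinatorial optimization. \emph{COLT}, 2017.
\bibitem[Dann et~al.(2023)]{dwz} C. Dann, C.-Y. Wei, and J. Zimmert. A blackbox approach to best of both worlds in bandits and beyond. \emph{COLT}, 2023.
\bibitem[Flaxman et~al.(2005)]{fkm} A. Flaxman, A. Kalai, and H.~B. McMahan. Online convex optimization in the bandit setting: gradient descent without a gradient. \emph{SODA}, 2005.
\bibitem[Giannopoulos and Milman(2000)]{gm} A. Giannopoulos and V. Milman. Extremal problems and isotropic positions of convex bodies. \emph{Israel J. Math.}, 117, 2000.
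\bibitem[Gr\"otschel et~al.(1988)]{gls} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[Hazan et~al.(2007)]{hak} E. Hazan, A. Agarwal, and S. Kale. Logarithmic regret algorithms for online convex optimization. \emph{Machine Learning}, 69, 2007.
\bibitem[Hazan and Kale(2011)]{hk} E. Hazan and S. Kale. Better algorithms for benign bandits. \emph{JMLR}, 12, 2011.
\bibitem[Honda et~al.(2023)]{hit} J. Honda, S. Ito, and T. Tsuchiya. Follow-the-perturbed-leader achieves best-of-both-worlds for bandit problems. \emph{ALT}, 2023.
\bibitem[Ito et~al.(2020)]{ihsy} S. Ito, S. Hirahara, T. Soma, and Y. Yoshida. Tight first- and second-order regret bounds for adversarial linear bandits. \emph{NeurIPS}, 2020.
\bibitem[Ito and Takemura(2023)]{it} S. Ito and K. Takemura. Best-of-three-worlds linear bandit algorithm with variance-adaptive regret bounds. \emph{COLT}, 2023.
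\bibitem[Kalai and Vempala(2005)]{kv} A. Kalai and S. Vempala. Efficient algorithms for online decision problems. \emph{J. Comput. System Sci.}, 71, 2005.
\bibitem[Kong et~al.(2023)]{kzl} F. Kong, C. Zhao, and S. Li. Best-of-three-worlds analysis for linear bandits with follow-the-regularized-leader algorithm. \emph{COLT}, 2023.
\bibitem[Lee et~al.(2021)]{llwzz} C.-W. Lee, H. Luo, C.-Y. Wei, M. Zhang, and X. Zhang. Achieving near instance-optimality and minimax-optimality in stochastic and adversarial linear bandits simultaneously. \emph{ICML}, 2021.
\bibitem[L\'evy et~al.(2025)]{lvar} L. L\'evy, J.-L. Valeau, A. Akhavan, and P. Rebeschini. Self-concordant perturbations for linear bandits. Preprint, 2025.
\bibitem[Neu(2015)]{neu} G. Neu. First-order regret bounds for combinatorial semi-bandits. \emph{COLT}, 2015.
\bibitem[Opper and Archambeau(2009)]{oa} M. Opper and C. Archambeau. The variational Gaussian approximation revisited. \emph{Neural Computation}, 21, 2009.
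\bibitem[Rakhlin et~al.(2012)]{rss} A. Rakhlin, O. Shamir, and K. Sridharan. Making gradient descent optimal for strongly convex stochastic optimization. \emph{ICML}, 2012.
\bibitem[Rakhlin and Sridharan(2013)]{rs} A. Rakhlin and K. Sridharan. Online learning with predictable sequences. \emph{COLT}, 2013.
\bibitem[Talagrand(1996)]{tal} M. Talagrand. How much are increasing sets positively correlated? \emph{Combinatorica}, 16, 1996.
\bibitem[Wei(2026)]{wei} C.-Y. Wei. Follow the perturbed leader for linear bandits: $\sqrt T$ regret over general action sets. arXiv:2610.17818, 2026.
\bibitem[Zimmert and Seldin(2021)]{zs} J. Zimmert and Y. Seldin. Tsallis-INF: an optimal algorithm for stochastic and adversarial bandits. \emph{JMLR}, 22, 2021.
\end{thebibliography}

\appendix
\section{Additional proofs}

\subsection{Proof of Lemma~\ref{lem:good}}
We first locate the exact minimizer in~\eqref{eqn:potential}. The formula for $F$ makes sense for every matrix with positive determinant, and depends on that matrix only through $BB^\top$. Consequently,
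\begin{equation}\label{eqn:nonsym}
\Psi(u)\le F(u,B)\quad\text{whenever }\det B>0.
\end{equation}
Since $\varphi$ is Lipschitz and $u+Bg$ has a density, dominated convergence gives
\[\nabla_uF=x(u,B),\qquad\nabla_BF=M(u,B)-(B^\top)^{-1}.\]

\begin{lemma}\label{lem:exact}
For every $u$, the minimum in~\eqref{eqn:potential} is attained at a unique $B_u\succ0$, and $J(u,B_u)=\Id_d$. If $|u|\le\Lambda+1$, then $B_u\in\cB$.
\end{lemma}
\begin{proof}
By~\eqref{eqn:width}, $F(u,B)\to\infty$ as $B$ becomes large or singular. The minimum is thus attained, and it is unique by strict convexity. By~\eqref{eqn:nonsym}, $B_u$ also minimizes $F(u,\cdot)$ over the open set $\{\det B>0\}$. The full gradient therefore vanishes, that is, $M(u,B_u)=B_u^{-1}$.

For unit vectors $e,e'$, we have $\E[\ip{e}{a}\ip{e'}{g}]\le\kappa$, and so $\norm{B_u^{-1}}\le\kappa$. Moreover, by~\eqref{eqn:width},
\[d=\tr J=\E\ip{B_ug}{a}=\E\,\varphi(u+B_ug)-\ip{u}{x(u,B_u)}\ge\sqrt{2/\pi}\,\norm{B_u}-\kappa|u|.\]
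Hence $\norm{B_u}\le2(d+\kappa|u|)\le b$.
\end{proof}

We now go through the steps of the algorithm. Write $u=u_t$, and note that $\eta_t|U_{t-1}|\le\Lambda$ implies $|u|\le\Lambda+1$. Recall that $d$, $\kappa$, $b$, $1/\xi$ and $n$ are all bounded by fixed powers of $T$.

\paragraph{Step 1.}
Two oracle calls give a separation oracle for $\cH$. This set is bounded, and it contains a ball of radius $1/(2\sqrt{1+\kappa^2})$ around the constant function $\frac12$. The objective is a strongly convex quadratic. The ellipsoid method \citep{gls} therefore finds a point of $\cH$ with the required accuracy in polynomial time.

\paragraph{Step 2.}
On $\cB$, the function $F(u,\cdot)$ is $b^{-2}$-strongly convex in the Frobenius norm. One oracle call gives the unbiased gradient $\frac12(ag^\top+ga^\top)-B^{-1}$, whose second moment is at most $4\kappa^2d$. Projection onto $\cB$ amounts to clipping eigenvalues.

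For a $\lambda$-strongly convex objective and stochastic gradients with second moment at most $G^2$, the $j$th iterate of projected stochastic gradient descent, with step sizes $1/(\lambda j)$, has mean squared distance at most $4G^2/(\lambda^2j)$ from the minimizer \citep[Lemma 1]{rss}. After $j$ steps, we thus have
\[\E\fnorm{B-B_u}^2\le16\kappa^2db^4/j.\]

Next we check that $J(u,\cdot)$ is Lipschitz on $\cB$, with a polynomial constant. We can write
\[J(u,B)=B\,\E\big[a(u+Y)Y^\top\big]B^{-1},\qquad Y\sim\mathcal{N}(0,B^2).\]
Differentiating the density of $Y$ in a symmetric direction $E$ multiplies it by the score $g^\top B^{-1}Eg-\tr(B^{-1}E)$, where $g=B^{-1}Y$. The second moment of this score is at most $2\kappa^2\fnorm{E}^2$, while that of $\fnorm{a(u+Y)Y^\top}$ is at most $\kappa^2b^2d$. By the Cauchy--Schwarz inequality, the middle factor is bounded and Lipschitz with polynomial constants, and the same holds for $B$ and $B^{-1}$. By Markov's inequality, polynomially many steps ensure that $\fnorm{J(u,B_t)-\Id_d}\le\xi$ with probability at least $1-1/(2T^2)$.

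\paragraph{Step 3: existence of the weights.}
Condition on a matrix $B=B_t$ that satisfies this bound, and write $J=J(u,B)$ and $a=a(u+Bg)$. Define
\[\omega=\begin{cases}g,&\text{if }k=d,\\ \E[g\mid a],&\text{otherwise.}\end{cases}\]
In both cases,
\[\E[\omega]=0,\qquad\E|\omega|^2\le d,\qquad\E[\omega a^\top]B=J^\top.\]
We claim also that
\begin{equation}\label{eqn:tail}
\PP\{|\omega|>\rho/8\}\le1/(4nT^2).
\end{equation}
If $k=d$, this follows from the Gaussian tail bound $\PP\{|g|>\sqrt d+s\}\le e^{-s^2/2}$. Otherwise, consider an action that is the leader with probability $q>0$, and let $\mu$ be the conditional mean of $g$ on that event. By Jensen's inequality,
\[e^{|\mu|^2}\le q^{-1}\,\E e^{\ip{\mu}{g}}=q^{-1}e^{|\mu|^2/2},\]
and so $q\le e^{-|\mu|^2/2}$. Summing over the actions gives $\PP\{|\omega|>s\}\le Ne^{-s^2/2}$, which proves~\eqref{eqn:tail}.

Let $\omega^i$ be the copy of $\omega$ determined by $g^i$, let $\bar\omega$ be the average of these copies, and define
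\[\widehat J=\frac1n\sum_i(\omega^i-\bar\omega)(a^i)^\top B.\]
Each of the matrices $\frac1n\sum_i\omega^i(a^i)^\top-\E[\omega a^\top]$ and $\bar\omega\,\widehat x_t^\top$ has mean squared Frobenius norm at most $d\kappa^2/n$. Therefore,
\[\E\fnorm{\widehat J-J^\top}^2\le4d\kappa^2b^2/n,\qquad\text{and similarly}\qquad\E|\widehat x_t-x_t|^2\le\kappa^2/n.\]
By Markov's inequality, the choice of $n$, and~\eqref{eqn:tail}, with probability at least $1-1/(2T^2)$ we have
\[\norm{\widehat J-J^\top}\le\tfrac14,\qquad|\widehat x_t-x_t|\le1/T,\qquad\max_i|\omega^i|\le\rho/8.\]
On this event $\norm{\widehat J-\Id_d}\le\frac12$, since $\xi\le\frac14$. The vectors $\widehat J^{-1}(\omega^i-\bar\omega)$ then satisfy both equations in~\eqref{eqn:weights}, and have norm at most $\rho/2$.

\paragraph{Step 3: finding the weights.}
The two equations in~\eqref{eqn:weights} define an affine subspace of $\R^{nd}$, over which we minimize the convex $1$-Lipschitz function $\max_i|w^i|$. Start from the point of least Euclidean norm in the subspace. On the event above, this point is within distance $\sqrt n\,\rho/2$ of a point with value at most $\rho/2$.

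Within $O(n)$ iterations, the projected subgradient method thus finds a point of the subspace with value at most $\rho$. Finally, we average the weights within each group of equal leaders, which preserves~\eqref{eqn:weights}. The total probability of failure in Steps 2 and 3 is at most $T^{-2}$.

\subsection{Proof of Lemma~\ref{lem:stable}}
Write $x=x(u,B)$ and $J=J(u,B)$. We will prove that
\begin{align}
F(u,B)&\le\Psi(u')+\ip{x}{u-u'}+T^{-2},\label{eqn:plane}\\
\Psi(u+Bz)&\le F(u,B)+\ip{x}{Bz}+3|z|^2.\label{eqn:smooth}
\end{align}
The lemma follows by combining these two bounds.

First, we prove~\eqref{eqn:plane}. Since $F$ is jointly convex and $\nabla_BF=B^{-1}(J-\Id_d)$,
\[\Psi(u')=F(u',B_{u'})\ge F(u,B)+\ip{x}{u'-u}-\norm{B^{-1}}\,\fnorm{J-\Id_d}\,\fnorm{B_{u'}-B}.\]
By Lemma~\ref{lem:exact}, $B_{u'}\in\cB$, and so the last term is at most $\kappa\xi\sqrt d\,b=T^{-2}$.

Next we prove~\eqref{eqn:smooth}. Shifting a Gaussian can greatly increase its density far in the tail. To compensate, we shrink the perturbation slightly in the direction of the shift. Write $z=se$, where $e$ is a unit vector and $0<s\le\frac12$ (the case $z=0$ is immediate), and let
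\[\tau=\sqrt{1-s^2},\qquad B'=B\big(\Id_d-(1-\tau)ee^\top\big).\]
Then $\det B'=\tau\det B$. Decompose $g=Ge+g_\perp$, where $G\sim\mathcal{N}(0,1)$ is independent of $g_\perp$, and define the convex Lipschitz function
\[\psi(v)=\E\,\varphi\big(u+B(ve+g_\perp)\big),\qquad v\in\R.\]
We have $s\,\E\psi'(G)=\ip{x}{Bz}$ and $\E[G\psi'(G)]=e^\top Je$. By~\eqref{eqn:nonsym},
\begin{equation}\label{eqn:reduce}
\Psi(u+Bz)-F(u,B)-\ip{x}{Bz}\le F(u+Bz,B')-F(u,B)-\ip{x}{Bz}=\mathcal{L}\psi-\log\tau,
\end{equation}
where
\[\mathcal{L}\psi=\E\psi(s+\tau G)-\E\psi(G)-s\,\E\psi'(G).\]
We claim that
\begin{equation}\label{eqn:onedim}
\mathcal{L}\psi\le\tfrac74\,s^2\,\E[G\psi'(G)].
\end{equation}
Given this claim, we are done. Indeed, $e^\top Je\le\frac54$ and $-\log\tau\le\frac23s^2$, so the right-hand side of~\eqref{eqn:reduce} is at most $3s^2$.

Both sides of~\eqref{eqn:onedim} are linear in $\psi$ and vanish on affine functions. Up to an affine function, $\psi$ is an integral, against a finite nonnegative measure, of the functions $(v-r)_+$ with $r\ge0$ and $(r-v)_+$ with $r<0$. By the reflection $v\mapsto-v$, it suffices to treat $\psi(v)=(v-r)_+$ with $r\ge0$, now allowing $s$ of either sign.

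Let $p$ and $\bar\Phi$ be the standard normal density and upper tail function. For this $\psi$, we have $\E\psi'(G)=\bar\Phi(r)$ and $\E[G\psi'(G)]=p(r)$. With $\tau$ held fixed, Taylor's theorem gives some $|s'|\le|s|$ such that
\[\E(s+\tau G-r)_+=\E(\tau G-r)_++s\,\bar\Phi(r/\tau)+\frac{s^2}{2\tau}\,p\Big(\frac{r-s'}{\tau}\Big).\]
We bound the three terms in turn, using $\tau\ge\sqrt3/2$.
\begin{itemize}
\item Since $\tau\le1$, we have $\E(\tau G-r)_+\le\E(G-r)_+$.
\item Since $p$ is decreasing on $[0,\infty)$ and $\bar\Phi(r)\le p(r)/r$,
\[0\le\bar\Phi(r)-\bar\Phi(r/\tau)\le p(r)\min\Big\{r\Big(\frac1\tau-1\Big),\frac1r\Big\}\le p(r)\sqrt{\frac1\tau-1}=\frac{|s|\,p(r)}{\sqrt{\tau(1+\tau)}}.\]
Hence $s\,\bar\Phi(r/\tau)\le s\,\bar\Phi(r)+0.79\,s^2p(r)$.
\item By the Cauchy--Schwarz inequality,
\[r^2\le\frac{(r-s')^2}{\tau^2}+\frac{s'^2}{1-\tau^2}\le\frac{(r-s')^2}{\tau^2}+1.\]
Therefore $p((r-s')/\tau)\le e^{1/2}p(r)$, and the third term is at most $0.96\,s^2p(r)$.
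\end{itemize}
Adding these bounds gives $\mathcal{L}\psi\le1.75\,s^2p(r)$, which proves~\eqref{eqn:onedim}.

\subsection{Proof of Lemma~\ref{lem:hint}}
We use the standard analysis of follow-the-leader for quadratic losses \citep{hak}. Suppose first that each $h_t$ is the exact minimizer in Step 1. Let $\alpha_t=|w_t|^2/\rho^2\le1$ and $\tilde a_t=(1,a_t)$, and define
\[f_0(h)=|h|^2,\qquad f_t(h)=\alpha_t\big(y_t-\ip{h}{\tilde a_t}\big)^2,\qquad A_t=\Id_{d+1}+\sum_{s=1}^t\alpha_s\tilde a_s\tilde a_s^\top.\]
Then $h_{t+1}$ minimizes $f_0+\dots+f_t$ over $\cH$, and this sum has Hessian $2A_t$. With $\delta=h_t-h_{t+1}$, the optimality conditions for $h_t$ and $h_{t+1}$ give $2\delta^\top A_t\delta\le\ip{\nabla f_t(h_t)}{\delta}$. By convexity and the Cauchy--Schwarz inequality,
\begin{multline*}
f_t(h_t)-f_t(h_{t+1})\le\ip{\nabla f_t(h_t)}{\delta}\le\tfrac12\nabla f_t(h_t)^\top A_t^{-1}\nabla f_t(h_t)\\
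\le2\alpha_t\,\tilde a_t^\top A_t^{-1}\tilde a_t\le2\log\frac{\det A_t}{\det A_{t-1}},
\end{multline*}
where we used $\alpha_t\le1$ and $|y_t-h_t(a_t)|\le1$.

By induction on $T$, we have $\sum_{t=0}^Tf_t(h_{t+1})\le\sum_{t=0}^Tf_t(h)$ for every $h\in\cH$. Since $0\le f_0\le2$ on $\cH$,
\[\sum_{t=1}^Tf_t(h_t)\le\sum_{t=1}^Tf_t(h)+2+2(d+1)\log\big(1+T(1+\kappa^2)\big)\le\sum_{t=1}^Tf_t(h)+CD.\]
This holds for every realized sequence $(a_t,y_t,w_t)$. Replacing each exact minimizer by an element of $\cH$ within $1/T$ of it changes the left-hand side by at most $2$. Multiplying by $\rho^2$ proves the lemma.

\end{document}
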